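# Exact scaling and fluctuation laws for the spectral entropy of interacting bosons in disordered lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral entropy and the finite-time Lyapunov exponent of a wide random-phase wavepacket in the one-dimensional nonlinear Anderson model. The packet has width $L$ and a general envelope, the interaction strength is $g$, and the observation time is fixed. We prove that the mean entropy is $Ag^2/L^3+Bg^4/L^4$ times a logarithm for $g\ll L$, and a function of $g/L$ for $g\sim L$. The scaling form found numerically by Vermersch and Garreau with an exponent close to $3/4$ therefore holds, up to a logarithm, for exactly one exponent $s\le1$, namely $4/5$. Both indicators are asymptotically log-normal for $g\gg\sqrt L$, and neither is for smaller $g$. The entropy laws require one coefficient to be non-zero, which we prove for disorder $W\le4$ and for large $W$.

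## 1. Introduction

A quantum particle on a disordered chain does not spread, because all its eigenstates are exponentially localized [1, 2]. Ultracold bosons realize this situation [3], but they also interact. In a mean-field description the interaction turns the Anderson model into a nonlinear Schrödinger equation, whose simulations show chaos and subdiffusion [4, 5]. Rigorous work has concentrated on long times, and bounds the spreading in perturbative regimes or in related chains [6–9].

Vermersch and Garreau [10] proposed to identify the dynamical regime from a short record. They computed the spectral entropy $H$ of the participation number, and a Lyapunov exponent $\lambda$, for square packets of width $L\le41$. They found that both are log-normally distributed, and that the averages of $L^sH$ and $\lambda$ depend only on $gL^{-s}$, with $s\approx3/4$. The same exponent appears in the survival probability [11], where it is estimated as $0.76\pm0.08$ [12].

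These findings leave three questions open. The exponent is unexplained: a density argument suggests the variable $g/L$ [11], which is also the one used for the probability of chaos [13, 14]. The log-normal law rests on a heuristic calculation for a different quantity, the overlap of two eigenstates. Finally, the laws were obtained for one shape of packet. As far as we know, none of them has been derived since.

In the present work we answer these questions in the limit of wide packets, for $g$ up to any fixed multiple of $L$. The nonlinearity changes the participation number through a random term of relative size $gL^{-3/2}$ and through a deterministic drift. A symmetry removes the first order of the drift, leaving a term of size $g^2L^{-2}$. The competition between the two fixes both the exponents and the probability laws.

## 2. The model

We use the equation of [10], on the infinite chain and without absorbers:

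$$i\dot c_n=(hc)_n+g|c_n|^2c_n,\qquad (hc)_n=v_nc_n-c_{n-1}-c_{n+1}. \tag{1}$$

The $v_n$ are independent and uniform in $[-W/2,W/2]$, with $W>0$. Three known facts about $h$ will be needed.

**(F1)** Almost surely, $h$ has an orthonormal basis of real eigenstates $\phi_\nu$ with simple eigenvalues $E_\nu$. The correlator $\varrho(x,y)=\sum_\nu|\phi_\nu(x)\phi_\nu(y)|\le1$ satisfies $\mathbb E\varrho(x,y)\le Ce^{-c|x-y|}$ [2, 15].

**(F2)** The restriction of $h$ to a box of $\ell$ sites has two eigenvalues in a given interval of length $\delta$ with probability at most $C\ell^2\delta^2$ [16].

**(F3)** For large $W$, $\mathbb E\varrho(x,y)\le C(CW^{-3/4})^{|x-y|}$ with $C$ independent of $W$. This is the fractional-moment bound with exponent $3/4$ [15, chapters 6 and 7].

The initial state is

$$c_n(0)=L^{-1/2}f(n/L)\,e^{i\theta_n},$$

with independent uniform phases. The envelope $f\ge0$ has compact support, bounded variation and $\int f^2=1$. We put $I_j=\int f^j$. The packets of [10] correspond to $f=\mathbf 1_{[-1/2,1/2]}$.

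The field $u=\sqrt L\,c$ obeys (1) with $g$ replaced by $\beta=g/L$. All limits are taken as $L\to\infty$, with $g=g(L)$ bounded below by a positive constant and $\beta\to\beta_*\in[0,\infty)$. The arrow $\Rightarrow$ denotes convergence in law over disorder and phases.

## 3. Characterizing wide wavepackets with the spectral entropy

The participation number of [10] is $P=\sum_\nu|q_\nu|^2/\sum_\nu|q_\nu|^4$, where $q_\nu=\sum_n\phi_\nu(n)c_n$. Fix an observation time $T$ and a cutoff $N\ge1$. For a function $R(t)$ write $R_k=T^{-1}\int_0^TR(t)e^{-2\pi ikt/T}dt$. The spectral entropy is

$$H=-\sum_{k=0}^NS_k\log S_k,\qquad S_k=\frac{|P_k|^2}{\sum_{j=0}^N|P_j|^2}.$$

This is the definition of [10], read on the frequencies that the record resolves and without its constant normalization. In terms of $z=(P_k/P_0)_{1\le k\le N}$ and $x=|z|^2\le N$,

$$H=\mathcal H(z)=\log(1+x)-\frac{\sum_k|z_k|^2\log|z_k|^2}{1+x}=x\log\frac1x+O(x). \tag{2}$$

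The function $\mathcal H$ is $C^1$, and it is positive for $z\neq0$.

For the Lyapunov exponent we solve the linearized equation

$$i\dot w_n=(hw)_n+2\beta|u_n|^2w_n+\beta u_n^2\bar w_n,\qquad w_n(0)=f(n/L)e^{i\chi_n},$$

with new independent uniform phases $\chi_n$. We set $\lambda=T^{-1}\log(\|w(T)\|/\|w(0)\|)$.

Both indicators are built from sums of local terms. Let $a_\nu=\sum_n\phi_\nu(n)u_n$ and $Y=L^{-1}\sum_\nu|a_\nu|^4$. Conservation of the norm gives $P(t)/P(0)=Y(0)/Y(t)$. Define

$$X_n(\beta,t)=\operatorname{Re}\sum_\nu\phi_\nu(n)u_n\bar a_\nu|a_\nu|^2,\qquad D_n=\frac{X_n(\beta,t)-X_n(0,t)}{\beta},$$

$$G_n=2\int_0^t\operatorname{Im}(u_n^2\bar w_n^2)\,dt'.$$

The $|a_\nu|$ are constant when $\beta=0$. Together with the linearized equation, this gives

$$\sum_nX_n=LY,\qquad \beta\sum_nD_n=L[Y(t)-Y(0)],\qquad \beta\sum_nG_n=\|w(t)\|^2-\|w(0)\|^2. \tag{3}$$

For any such term $Z_n$, let $Z_n[a]$ be its value in the *uniform state*, where $f$ is replaced by the constant $a$ on the whole chain.

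**Lemma 1.** *Let $Z_n$ be $X_n$, $D_n$, $\partial_tD_n$ or $G_n$, or a time integral of one of them against a continuous weight. Then*

$$L^{-1/2}\Big(\sum_nZ_n-L\int\mathbb EZ_0[f(x)]\,dx\Big)$$

*has moments of all orders bounded uniformly in $L$ and $t\le T$. It converges in law to a centred Gaussian of variance $\int dx\sum_m\operatorname{Cov}(Z_0[f(x)],Z_m[f(x)])$, evaluated at $\beta_*$. The convergence is joint for finitely many such sums. The limiting means and covariances are analytic in $\beta$ and in the times.*

The proof is in appendix A.

To study the mean, introduce the probability average $\langle\Phi\rangle=\mathbb E\sum_\nu\phi_\nu(0)^2\Phi(\nu)$ over eigenstates. Suppose that, in the uniform state, $\Phi=\sum_n\Phi_n$ is the sum of the translates of a term with $\mathbb E\sum_\nu|\Phi_0(\nu)|<\infty$. Translation invariance gives the mass-transport identity

$$\langle\Phi\rangle=\sum_n\mathbb E\sum_\nu\phi_\nu(-n)^2\Phi_0(\nu)=\mathbb E\sum_\nu\Phi_0(\nu). \tag{4}$$

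By (F1), this applies to all the polynomials in $\phi_\nu$ used below. For $F(\beta,t)=\mathbb EX_0[1]$ we obtain

$$F=\langle|a_\nu|^4\rangle\ge\langle|a_\nu|^2\rangle^2=(\mathbb E|u_0|^2)^2=1.$$

The last equality holds because the mean current is the same on every bond. Also, $F(0,t)=F(\beta,0)=F_0$ is a constant.

The map $u_n\mapsto(-1)^n\bar u_n$ takes solutions with parameters $(v,\beta)$ to solutions with parameters $(-v,-\beta)$. The eigenstates become $(-1)^n\phi_\nu(n)$, so the $|a_\nu|$ are unchanged. The law of the disorder and phases is also unchanged. Hence $F$ is even in $\beta$:

$$F(\beta,t)=F_0+\beta^2F_2(t)+O(\beta^4).$$

Rescaling the amplitude gives $X_n[a](\beta,t)=a^4X_n[1](\beta a^2,t)$. The limit of $Y(t)$ is therefore $y(t)=\int f^4F(\beta f^2,t)\,dx\ge I_4$, with $y_0=y(0)=F_0I_4$. The limit of $P(t)/P(0)$ is

$$r(t)=\frac{y_0}{y(t)}=1+\beta^2d(t)+O(\beta^4),\qquad d(t)=-\frac{I_8F_2(t)}{I_4F_0}.$$

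Put $z^\infty(\beta)=(r_k/r_0)_{1\le k\le N}$ and $d=(d_k)_{1\le k\le N}$. Then $z^\infty$ is analytic and $z^\infty=\beta^2d+O(\beta^4)$.

**Proposition 1.** *For all $W$ and $T$,*

$$z=z^\infty(\beta)+\beta L^{-1/2}\xi_L,\qquad \xi_L\Rightarrow\xi(\beta_*), \tag{5}$$

*where $\xi(\beta)$ is a centred Gaussian vector whose covariance is analytic in $\beta$. Outside an event of probability $O(L^{-p})$ for every $p$, the moments of $\xi_L$ are bounded uniformly in $L$.*

*Proof.* Write $Y(0)=y_0+L^{-1/2}\eta_L^0$ and $Y(t)-Y(0)=y-y_0+\beta L^{-1/2}\eta_L(t)$. By (3), $\eta_L^0$ and $\eta_L(t)$ are the normalized sums of Lemma 1 for $X_n(\beta,0)$ and $D_n$. Since $\eta_L(0)=0$, the lemma applied to $\partial_tD_n$ bounds all moments of $\sup_t|\eta_L|$. Thus $\sup_t|Y-y|\le I_4/2$ outside an event of probability $O(L^{-p})$.

With $R=Y(0)/Y(t)$ we have the exact identity

$$R-r=\beta L^{-1/2}\,\frac{\beta^{-1}(y-y_0)\,\eta_L^0-y_0\,\eta_L(t)}{y\,Y(t)}.$$

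The factor $\beta^{-1}(y-y_0)$ is bounded, which gives the moment bounds. As $Y\to y$ uniformly in probability, Lemma 1 gives a joint Gaussian limit for the Fourier coefficients of the fraction. Expanding $z_k=R_k/R_0$ around $r_k/r_0$ yields (5). ∎

We write $\xi=\xi(0)$. Its entries are the Fourier coefficients of a real centred Gaussian process with covariance

$$\mathcal C(t,t')=\frac{I_{12}}{y_0^2}\sum_m\operatorname{Cov}\big(D_0[1](0,t),D_m[1](0,t')\big). \tag{6}$$

The constants that govern the entropy are

$$A=\mathbb E|\xi|^2,\qquad B=|d|^2,\qquad \Sigma^2=\operatorname{Var}\operatorname{Re}\sum_k\bar d_k\xi_k.$$

**Proposition 2.** *One has $F_2(t)=\frac23Q(W)t^4+O(t^5)$, with $Q$ given by (B.2). This coefficient is positive for $W\le4$ and for all sufficiently large $W$. Whenever $Q(W)\ne0$, the constants $A$, $B$ and $\Sigma$ are positive for all $T$ outside a discrete set.*

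The proof is in appendix B. The range $W\le4$ contains the values $W=3$ and $W=4$ used for the histograms and the data collapse of [10].

## 4. Log-normal law and scaling

In Theorems 1 and 2 we assume that $Q(W)\neq0$ and that $T$ is outside the discrete set of Proposition 2. We write

$$H_\infty(\beta)=\mathcal H(z^\infty(\beta)),\qquad \varepsilon^2=g^2L^{-3}+g^4L^{-4}.$$

By (2), $H_\infty\sim B\beta^4\log\beta^{-4}$ as $\beta\to0$. Since $z^\infty$ is analytic and not identically zero, $H_\infty$ is positive outside a discrete set. We first consider the distribution of $H$.

**Theorem 1.** *(a) If $gL^{-1/2}\to\gamma\in[0,\infty)$, then*

$$\frac{H}{g^2L^{-3}\log\varepsilon^{-2}}\Rightarrow|\xi+\gamma d|^2,$$

*and this law is not log-normal.*

*(b) Let $gL^{-1/2}\to\infty$. For $\beta_*=0$, and for every $\beta_*>0$ outside a discrete set,*

$$\frac g{\sqrt L}\log\frac{H}{H_\infty(g/L)}\Rightarrow\mathcal N\big(0,\sigma_H^2(\beta_*)\big),\qquad\sigma_H(\beta_*)>0.$$

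*Moreover, $\sigma_H(0)=2\Sigma/B$.*

*Proof.* (a) By (5), $z/(\beta L^{-1/2})\Rightarrow\xi+\gamma d$, and (2) gives the limit. It is not constant, because $A>0$. It has a finite exponential moment, which no non-degenerate log-normal variable has.

(b) Identify $\mathbb C^N$ with $\mathbb R^{2N}$. Differentiating (2) gives

$$\nabla_k\mathcal H=-\frac{2z_k}{1+x}\Big(\log|z_k|^2-\frac{\sum_j|z_j|^2\log|z_j|^2}{1+x}\Big). \tag{7}$$

Suppose first that $\beta_*=0$. Then $\beta L^{-1/2}=o(\beta^2)$, so every point of the segment from $z^\infty$ to $z$ equals $\beta^2(d+o(1))$ in probability. On this segment, (7) gives $\nabla\mathcal H=2\beta^2\log\beta^{-4}\,(d+o(1))$. Therefore

$$H-H_\infty=2\beta^3L^{-1/2}\log\beta^{-4}\Big(\operatorname{Re}\sum_k\bar d_k\xi_{L,k}+o(1)\Big).$$

Dividing by $H_\infty\sim B\beta^4\log\beta^{-4}$ proves the claim.

If $\beta_*>0$ and $H_\infty(\beta_*)>0$, the mean value theorem gives the Gaussian limit with

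$$\sigma_H^2=\beta_*^4V(\beta_*)/H_\infty(\beta_*)^2,\qquad V(\beta)=\operatorname{Var}\big[\nabla\mathcal H(z^\infty(\beta))\cdot\xi(\beta)\big].$$

The previous expansion and $\Sigma>0$ show that $V>0$ for small $\beta>0$. By (7), near any $\beta_0>0$ the function $V$ is a polynomial in $\log|\beta-\beta_0|$ with analytic coefficients. Unless all these coefficients vanish identically, the lowest power of $\beta-\beta_0$ dominates, and $V$ has no zero in a punctured neighbourhood of $\beta_0$. By connectedness, the zeros of $V$ form a discrete set. ∎

The log-normal law of $H$ thus has a threshold, $g\sim\sqrt L$, above which the variance of $\log H$ in the limit law is $\sigma_H^2L/g^2$. This variance tends to zero, so a log-normal and a normal fit agree to leading order. The law comes from the central limit theorem, and needs no assumption on the distribution of overlaps.

We turn to the average, which is the quantity rescaled in [10].

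**Theorem 2.** *If $\beta_*>0$, then $\mathbb EH\to H_\infty(\beta_*)$. If $\beta_*=0$, then*

$$\mathbb EH\sim\Big(A\frac{g^2}{L^3}+B\frac{g^4}{L^4}\Big)\log\varepsilon^{-2}. \tag{8}$$

*Proof.* The first claim follows from (5) and $0\le H\le\log(N+1)$.

For the second, pass to a subsequence on which $\beta L^{-1/2}/\varepsilon\to\cos\alpha$ and $\beta^2/\varepsilon\to\sin\alpha$. Equations (2) and (5) give

$$\frac H{\varepsilon^2\log\varepsilon^{-2}}\Rightarrow|\xi\cos\alpha+d\sin\alpha|^2,$$

and the limit has mean $A\cos^2\alpha+B\sin^2\alpha$. By (2), the left side is at most $C(1+|z|^2/\varepsilon^2)\le C'(1+|\xi_L|^2)$. It is therefore uniformly integrable outside the exceptional event of Proposition 1. That event contributes $O(L^{-p})$ to $\mathbb EH$, which is negligible because $\varepsilon^2\ge cL^{-3}$. Every subsequence has such a further subsequence, so (8) follows. ∎

Now put $g=\tilde gL^s$ with $\tilde g>0$ fixed. Theorem 2 gives:

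| Range of $s$ | Order of $\mathbb EH$ |
|---|---|
| $0\le s\le1/2$ | $L^{2s-3}\log L$ |
| $1/2\le s<1$ | $L^{4s-4}\log L$ |
| $s=1$ | $1$, for $\tilde g$ outside a discrete set |

The scaling form of [10] requires $\mathbb EH$ to be of order $L^{-s}$. This is impossible in the first and last rows. In the second row it requires $4s-4=-s$.

**Corollary.** *Up to a logarithm, the scaling form $\mathbb EH\approx L^{-s}\tilde H(gL^{-s})$ holds for exactly one $s\in[0,1]$, namely $s=4/5$. For every envelope,*

$$\lim_{L\to\infty}\frac{L^{4/5}}{\log L}\,\mathbb EH\,\Big|_{g=\tilde gL^{4/5}}=\frac45B\,\tilde g^4.$$

For $s=3/4$ one finds instead $L^{3/4}\mathbb EH\sim B\tilde g^4L^{-1/4}\log L$, which tends to zero. The factor $L^{-1/4}\log L$ is stationary at $L=e^4\approx55$, and changes by only 3% between $L=21$ and $L=41$. This may explain why $3/4$ gives a good collapse, although we do not prove that such widths are asymptotic. Note also that $H_\infty$ starts as a power of $\beta$ times a logarithm. It is therefore not a log-normal *function* of the interaction strength, the form fitted in [10].

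The Lyapunov exponent has the same threshold, and here no condition on $W$ is needed.

**Theorem 3.** *For every $W>0$ there is an analytic function $\lambda_\infty(\beta)\ge0$, with $\lambda_\infty=\Lambda\beta^2+O(\beta^3)$, such that*

$$\frac{L^{3/2}}g\big(\lambda-\lambda_\infty(g/L)\big)\Rightarrow\mathcal N\big(0,\sigma_\lambda^2(\beta_*)\big). \tag{9}$$

*For $T$ outside a discrete set, $\Lambda$ and $\sigma_\lambda(0)$ are positive, and so are $\lambda_\infty(\beta)$ and $\sigma_\lambda(\beta)$ for all $\beta>0$ outside a discrete set.*

*Proof.* Let $\Gamma(\beta)=\beta\int\mathbb EG_0[f(x)](\beta,T)\,dx$. Since $\|w(0)\|^2=L+O(1)$, equation (3) and Lemma 1 give

$$e^{2T\lambda}=1+\Gamma(\beta)+\beta L^{-1/2}\zeta_L,$$

with $\zeta_L$ asymptotically centred Gaussian.

The linearized flow conserves $\operatorname{Im}\sum_n\bar w_nw_n'$ for any two solutions $w,w'$. The solutions issued from $\delta_m$ and $i\delta_m$ therefore have norms whose product is at least 1, and their squared norms add up to at least 2. Averaging over $\chi$ gives $\mathbb E\|w(T)\|^2\ge\|w(0)\|^2$, so $\Gamma\ge0$. Taking the logarithm proves (9), with $\lambda_\infty=(2T)^{-1}\log(1+\Gamma)$.

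Consider the uniform state of amplitude 1. At $\beta=0$ the average of $w_n^2$ over $\chi$ vanishes, so $\mathbb EG_0=0$. At $t=0$ the equations of motion give $\partial_t\mathbb E(u_n^2\bar w_n^2)=2i\beta$. Hence $\mathbb EG_0=2\beta t^2+O(\beta t^3)$ and $\Lambda=I_6T+O(T^2)$.

Also, $G_n=2t\sin(2\theta_n-2\chi_n)+O(t^2)$, so $\sigma_\lambda^2(0)=I_8/2+O(T)$. The analytic functions $\Lambda$ and $\sigma_\lambda^2(0)$ of $T$ are thus not identically zero, and their zeros are discrete. The last claim follows from analyticity in $\beta$. ∎

Away from these exceptional values, (9) has the following consequences. For $g\gg\sqrt L$ the fluctuation is small compared with $\lambda_\infty$, and $gL^{-1/2}\log(\lambda/\lambda_\infty)$ is asymptotically Gaussian. For $g=O(\sqrt L)$, $\lambda$ is negative with probability bounded away from zero, so it is not log-normal. Finally, $\lambda\to0$ when $g=\tilde gL^s$ with $s<1$. The asymptotic scaling variable of $\lambda$ is $g/L$.

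## 5. Conclusion

We have derived the scaling laws and limit distributions of the two short-time indicators of [10], for a general envelope. The spectral entropy has a generalized chi-square law below $g\sim\sqrt L$ and is asymptotically log-normal above it. Its scaling exponent $4/5$ comes from the absence of a first-order drift. It describes the onset of the nonlinear regime, whose full profile is $H_\infty(g/L)$.

Three restrictions remain. The time $T$ is arbitrary outside a discrete set, but it is fixed before $L\to\infty$, so the results say nothing about long-time spreading. The strongly self-trapped limit $g/L\to\infty$ is not covered. For intermediate disorder above $W=4$, Theorems 1 and 2 depend on the single condition $Q(W)\ne0$, which we have not proved there.

## Appendix A. Locality and the central limit theorem

Here $\|\cdot\|_p$ is the norm in $L^p$ of the probability space, and constants may depend on $p$. Define

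$$K(x_1,\dots,x_4)=\sum_\nu\phi_\nu(x_1)\phi_\nu(x_2)\phi_\nu(x_3)\phi_\nu(x_4),$$

so that $X_n=\operatorname{Re}\sum_{x,y,z}K(n,x,y,z)u_n\bar u_xu_y\bar u_z$.

**Locality of the eigenstates.** Let $\Delta$ be the diameter of $\{x_j\}$. Let $K'$ be the value of $K$ after resampling the potential at distance greater than $\ell$ from $x_1$. We claim that

$$\|K\|_p\le Ce^{-c\Delta},\qquad\|K-K'\|_p\le Ce^{-c(\Delta+\ell)}. \tag{A.1}$$

The first bound follows from $|K|\le\varrho(x_i,x_j)\le1$ for $i\neq j$. Given this, it suffices to prove $\mathbb E|K-K'|\le Ce^{-c\ell}$ for $\Delta\le\ell/2$ and large $\ell$. In that case (F1) gives

$$\Omega=\sum_{j=1}^4\sum_{|n-x_1|\ge\ell}\varrho(n,x_j),\qquad\mathbb E\Omega\le Ce^{-c_0\ell}.$$

Put $\delta=e^{-c_0\ell/4}$ and $\tau=\delta^{-2}$. As in Wiener's theorem, we approximate $K$ by a time average:

$$K_\tau=\frac1{2\tau}\int_{-\tau}^\tau e^{-ith}(x_1,x_2)\,e^{ith}(x_3,x_4)\,dt.$$

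Duhamel's formula gives $|K_\tau-K_\tau'|\le W\tau\Omega$, whose mean is exponentially small. Moreover,

$$K_\tau-K=\sum_{\mu\ne\nu}\frac{\sin\tau(E_\mu-E_\nu)}{\tau(E_\mu-E_\nu)}\,\phi_\mu(x_1)\phi_\mu(x_2)\phi_\nu(x_3)\phi_\nu(x_4).$$

We split the pairs into three classes.

1. Pairs with $|E_\mu-E_\nu|>\delta$ contribute at most $1/(\tau\delta)=\delta$.
2. Pairs in which one state satisfies $\sum_{|n-x_1|\ge\ell}|\phi(n)|>\delta$ contribute at most $\Omega/\delta$.
3. The other pairs contribute at most 1. If such a pair exists, its restrictions to the box $|n-x_1|\le\ell$ are almost orthonormal approximate eigenvectors, with error $O(\delta)$. The restriction of $h$ then has two eigenvalues within $C\delta$ of each other. Covering the spectrum by $O(1/\delta)$ intervals and using (F2), this has probability at most $C\delta\ell^2$.

All three contributions have exponentially small mean. The same holds for $K'_\tau-K'$, which proves (A.1).

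**Locality of the flow.** This is the usual argument for infinite anharmonic lattices [17]. For real $\beta$ we have $\partial_t|u_n|\le|u_{n-1}|+|u_{n+1}|$, so $\sup_n|u_n(t)|\le e^{2t}\sup_n|u_n(0)|$. The equation for $w$ is then linear with bounded coefficients.

Treat $u,\bar u,w,\bar w$ as independent unknowns. They solve a polynomial differential equation in $\ell^\infty$. They therefore extend to uniformly bounded holomorphic functions of $(\beta,t)$, in a fixed complex neighbourhood of any bounded real parameter range.

The difference of two solutions obeys a linear equation with bounded nearest-neighbour coefficients and a source proportional to $v-v'$. Gronwall's inequality, in the norm with weights $e^{-|m-n|}$, bounds this difference at site $n$ by

$$C\sum_me^{-|m-n|}\big(|v_m-v_m'|+|u_m(0)-u_m'(0)|+|w_m(0)-w_m'(0)|\big). \tag{A.2}$$

**Proof of Lemma 1.** By (A.1) and (A.2), $X_n$ and $G_n$ have three properties, uniformly in the complex neighbourhood.

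- Their $L^p$ norms are bounded.
- Resampling $v,\theta,\chi$ beyond distance $\ell$ from $n$ changes them by at most $Ce^{-c\ell}$ in $L^p$.
- Changing the initial amplitudes from $f_m$ to $f_m'$ changes them by at most $C\sum_me^{-c|m-n|}|f_m-f_m'|$ in $L^p$.

Cauchy's estimates transfer these properties to $D_n$ and $\partial_tD_n$, and time integration preserves them.

Since $\sum_n|f((n+j)/L)-f(n/L)|\le C|j|$, replacing each $Z_n$ by $Z_n[f(n/L)]$ changes the sum by $O(1)$ in $L^p$. Only $O(L)$ terms remain. The sum of their means is a Riemann sum for a function of bounded variation, so it equals $L\int\mathbb EZ_0[f(x)]\,dx+O(1)$.

Let $Z_n^\ell$ be the conditional expectation of $Z_n[f(n/L)]$ given the variables within distance $\ell$ of $n$, and let $Z_n^{-1}$ be its mean. The increments $Z_n^\ell-Z_n^{\ell-1}$ are centred and have norm at most $Ce^{-c\ell}$. They are independent along each residue class modulo $2\ell+1$. The Marcinkiewicz–Zygmund inequality gives, for $p\ge2$,

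$$\Big\|\sum_n(Z_n^\ell-Z_n^{\ell-1})\Big\|_p\le C(2\ell+1)e^{-c\ell}\sqrt L.$$

Summing over $\ell$ proves the moment bounds. It also shows that truncation at $\ell$ changes the normalized sum by an amount that tends to zero as $\ell\to\infty$, uniformly in $L$.

For fixed $\ell$, the $Z_n^\ell$ form a $2\ell$-dependent array with bounded third moments, so their normalized sum obeys the central limit theorem [18]. Its variance converges as a Riemann sum. Letting $\ell\to\infty$ gives the stated limit, and linear combinations give joint convergence. The covariance series converge uniformly in the complex neighbourhood, so they are analytic. ∎

## Appendix B. The drift and the noise do not vanish

**Reduction to rotors.** We use the known relation between the nonlinear Schrödinger chain and coupled rotors [19]. In the uniform state of amplitude 1, write $u_n=\sqrt{\rho_n}\,e^{i(\theta_n(t)-\beta t)}$. Set $t=\delta\tau$, $\beta=b/\delta^2$ and $\rho_n=1+\delta\pi_n$. The equations of motion become

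$$\partial_\tau\pi_n=-2\sum_\pm\sqrt{\rho_n\rho_{n\pm1}}\,\sin(\theta_{n\pm1}-\theta_n),$$

$$\partial_\tau\theta_n=-b\pi_n+\delta\Big[-v_n+\sum_\pm\sqrt{\rho_{n\pm1}/\rho_n}\,\cos(\theta_{n\pm1}-\theta_n)\Big].$$

The solution is analytic in $(\delta,b,\tau)$ near the origin, and $\beta^jt^k=b^j\tau^k\delta^{k-2j}$. Hence the Taylor series of $X_n$ and of $|a_\nu|^4$ contain only terms with $k\ge2j$. Those with $k=2j$ can be computed at $\delta=0$.

At $\delta=0$ we have $\rho_n=1$. The differences $\psi_n=\theta_{n+1}-\theta_n$ start at rest from independent uniform values and obey $\ddot\psi=-2\beta M\sin\psi$. Here $M$ is the tridiagonal matrix with entries $(-1,2,-1)$. With products taken site by site,

$$\psi(t)=\psi-\beta t^2M\sin\psi+\tfrac16\beta^2t^4M(\cos\psi\,M\sin\psi)+\cdots. \tag{B.1}$$

**The drift.** For an integer vector $l$, the coefficient of $\beta^2t^4$ in $\mathbb Ee^{il\cdot\psi(t)}$ is

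$$\mathbb E\,e^{il\cdot\psi}\Big[-\tfrac12(Ml\cdot\sin\psi)^2+\tfrac i6\,Ml\cdot(\cos\psi\,M\sin\psi)\Big].$$

It vanishes except in the four cases listed below, where $e_n$ is the unit vector of bond $n$. The last column is the coefficient of $e^{il\cdot\psi}$ in $|\sum_n\phi(n)e^{i\theta_n}|^4$ for a real unit vector $\phi$. We use the notation

$$p_n=\phi(n)^2,\qquad j_n=\phi(n)\phi(n+1),\qquad\kappa_n=\phi(n-1)\phi(n+1).$$

| $l$ | Coefficient of $\beta^2t^4$ | Weight |
|---|---|---|
| $\pm2e_n$ | $5/3$ | $p_np_{n+1}$ |
| $\pm e_n\pm e_m$, $m\ge n+2$ | $1$ | $4j_nj_m$ |
| $\pm(e_n-e_{n-1})$ | $2$ | $2\kappa_np_n$ |
| $\pm(e_n+e_{n-1})$ | $1/3$ | $\kappa_n(4-2p_{n-1}-2p_{n+1})$ |

Define

$$J=\sum_nj_n,\quad U_m=\sum_np_np_{n+m},\quad V_0=\sum_n\kappa_np_n,\quad V_m=\sum_n\kappa_n(p_{n-m}+p_{n+m})\ \ (m\ge1).$$

Using $J^2=U_1+2V_0+2\sum_{m\ge n+2}j_nj_m$, the entries of the table add up to

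$$\tfrac23\Big[12J^2-7U_1-12V_0-2V_1+4\sum_n\kappa_n\Big].$$

By (4) and completeness, $\langle\sum_n\kappa_n\rangle=\mathbb E\sum_\nu\phi_\nu(-1)\phi_\nu(1)=0$. Thus $F_2=\frac23Qt^4+O(t^5)$, with

$$Q=\big\langle12J^2-7U_1-12V_0-2V_1\big\rangle. \tag{B.2}$$

**Positivity for $W\le4$.** Every real unit vector satisfies

$$7U_1+12V_0+2V_1\le3.55+2\sum_n\kappa_n. \tag{B.3}$$

To prove this, use $1=U_0+2\sum_{m\ge1}U_m$ and $\sum_n\kappa_n=\sum_{m\ge0}V_m$. The right side minus the left side equals

$$3.55U_0+0.1U_1+7.1\sum_{m\ge2}U_m-10V_0+2\sum_{m\ge2}V_m.$$

Since $2|\kappa_n|\le p_{n-1}+p_{n+1}$, we have $|V_m|\le U_{m-1}+U_{m+1}$. Applying this for $m\ge3$ bounds the difference below by

$$3.55U_0+5.1U_2+3.1U_4-10V_0+2V_2.$$

Because $1/0.13-2.6<5.1$, this is at least

$$3.51U_0+\Big(\frac1{0.13}-2.6\Big)U_2+0.26U_4-10V_0+2V_2=\frac1{0.13}\sum_n\big[\kappa_n+0.13(p_{n-2}-5p_n+p_{n+2})\big]^2\ge0.$$

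This proves (B.3).

Next, (4) gives $\langle E_\nu J\rangle=h(0,1)=-1$, while $\langle E_\nu^2\rangle=\mathbb E\,h^2(0,0)=2+W^2/12$. The Cauchy–Schwarz inequality bounds $\langle J^2\rangle$ below by $1/(2+W^2/12)$. With (B.3) we obtain

$$Q\ge\frac{12}{2+W^2/12}-3.55\ge0.05\qquad(W\le4).$$

**Positivity for large $W$.** Expand $J^2$ in (B.2) and use (4). Apart from $5\langle U_1\rangle$, every term is a value of $\mathbb EK$ at points of diameter at least 2, with boundedly many terms for each diameter. By (F3), $Q=5\langle U_1\rangle+O(W^{-3/2})$. Similarly,

$$1-\mathbb EK(0,0,0,0)=\sum_{x\ne0}\mathbb EK(0,0,x,x)=2\langle U_1\rangle+O(W^{-3/2}).$$

Let $\omega(t)$ be the triangular probability density on $[-0.1,0.1]$. Its Fourier transform is non-negative, so $K(0,0,0,0)\le\int\omega|e^{-ith}(0,0)|^2dt$. By unitarity,

$$1-K(0,0,0,0)\ge\int\omega(t)\,|e^{-ith}(1,0)|^2dt.$$

The event $|v_0-v_1|\le1$ has probability at least $1/W$. On it, the Dyson series in the hopping gives, for $|t|\le0.1$,

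$$|e^{-ith}(1,0)|\ge0.9|t|-(e^{2|t|}-1-2|t|)\ge|t|/2.$$

Hence $Q\ge c/W-CW^{-3/2}$, which is positive for large $W$.

**The noise.** By the reduction to rotors, $D_n[1](0,t)=t^2X_n^{(1)}+O(t^3)$. Here $X_n^{(1)}$ is obtained from $X_n$ by multiplying each harmonic $e^{il\cdot\psi}$ by $-iMl\cdot\sin\psi$.

Consider the harmonic $e^{3i\psi_m}$ in $\sum_{n=1}^LX_n^{(1)}$, for $1\le m<L$. It can arise only from $l=2e_m$, because the other vectors $3e_m\pm e_{m'}$ require more than four factors of $u$ and $\bar u$. Its coefficient is $-2K(m,m,m+1,m+1)$. This is non-zero, since $\sum_\nu E_\nu\phi_\nu(m)\phi_\nu(m+1)=-1$. Parseval's identity in the phases gives

$$\operatorname{Var}\sum_{n=1}^LX_n^{(1)}\ge8(L-1)\,\mathbb E\big[K(0,0,1,1)^2\big].$$

Consequently (6) reads $\mathcal C(t,t')=C_0t^2t'^2(1+O(t+t'))$ with $C_0>0$.

**End of the proof of Proposition 2.** Put $\omega_k=2\pi k$ and $\mu_k^{(j)}=\int_0^1s^je^{-i\omega_ks}ds$. Then

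$$\mu_k^{(2)}=\frac2{\omega_k^2}+\frac i{\omega_k},\qquad\mu_k^{(4)}=\frac4{\omega_k^2}-\frac{24}{\omega_k^4}+i\Big(\frac1{\omega_k}-\frac{12}{\omega_k^3}\Big).$$

For $k\ge1$ both have positive real and imaginary parts. As $T\to0$, up to positive constants,

$$A\sim T^4\sum_k|\mu_k^{(2)}|^2,\qquad B\sim Q^2T^8\sum_k|\mu_k^{(4)}|^2,\qquad\Sigma^2\sim Q^2T^{12}\Big(\sum_k\operatorname{Re}\,\overline{\mu_k^{(4)}}\mu_k^{(2)}\Big)^2.$$

All three sums are positive. Since $A$, $B$ and $\Sigma^2$ are analytic in $T$, their zeros form a discrete set when $Q\ne0$. ∎
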